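\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\algnewcommand\INPUT{\item[\textbf{INPUT:}]}
\algnewcommand\OUTPUT{\item[\textbf{OUTPUT:}]}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\vs}{\mathbf{s}}
\newcommand{\vt}{\mathbf{t}}
\newcommand{\BR}{\mathcal{BR}}

\title{Approximate Equilibria in Weighted Congestion Games\\ via a Last-Move Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Giannakopoulos, Noarov and
Schulz: in weighted congestion games with polynomial cost functions of degree at
most~$d$, a $d^{d+o(d)}$-approximate pure Nash equilibrium can be reached from any
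state, in deterministic polynomial time, by best responses in the game itself. We keep
the phase structure introduced by Caragiannis, Fanelli, Gravin and Skopalik, but change
the rule that selects the moves. The resulting factor is $3(3d+3)^{d+1}$.

Our main tool is an elementary inequality that compares the players' best-response
costs at the start of an arbitrary sequence of moves with what they pay after their
last moves. One application bounds the running time, and a second one bounds the
approximation factor. The proof needs no Price of Anarchy estimate and no auxiliary
game, and its only potential function is a sum of players' costs.
\end{abstract}

\section{Introduction}

In a \emph{weighted congestion game}, each player selects a set of resources, and a
resource becomes more expensive as the total weight of its users grows. Routing
unsplittable demands through a network is the standard example. If all weights are
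equal, selfish improvements always lead to a \emph{pure Nash
equilibrium}~\cite{Rosenthal}, although finding one is PLS-complete~\cite{FPT}. With
unequal weights there may be no such equilibrium at all~\cite{GMV}.

One therefore looks for \emph{$\rho$-approximate equilibria}, in which nobody can
reduce her cost by a factor larger than $\rho$. For unrestricted cost functions these
are still hard to find~\cite{SV}. For polynomials of fixed degree $d$ with nonnegative
coefficients, however, a constant $\rho$ is attainable. Giannakopoulos, Noarov and
Schulz~\cite{GNS} proved that suitably scheduled best responses reach
$\rho=d^{d+o(d)}$ in polynomial time. The purpose of this paper is to give a simpler
proof of their theorem.

\subsection{Related Work}

Existence of approximate equilibria is usually shown through an \emph{approximate
potential}, a function that decreases under every sufficiently strong improvement.
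Hansknecht et al.~\cite{HKS} obtained the factor $d+1$ in this way. Christodoulou et
al.~\cite{CGGS} introduced the Faulhaber potential, and showed that social optima are
$(d+1)$-approximate equilibria. Caragiannis and Fanelli~\cite{CF} lowered the factor
to $d$. Their family of potentials includes the social cost itself, with factor $d+1$,
and they suggested that this family might simplify the analysis of~\cite{GNS}. Our
Lemma~\ref{lem:potential} is this known property of the social cost, stated for a
group of players.

The algorithmic scheme that we follow is due to Caragiannis et al.~\cite{CFGS11}, who
computed $d^{O(d)}$-approximate equilibria in unweighted games. In~\cite{CFGS15} they
treated weighted games, with factor $d^{2d+o(d)}$ by way of a modified game, and with
factor $d^{O(d^2)}$ by best responses in the given game. Feldotto et al.~\cite{FGKS}
achieved $d^{d+o(d)}$ with a randomized algorithm based on Shapley cost sharing.
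Giannakopoulos et al.~\cite{GNS} achieved it deterministically and in the given game,
using the Faulhaber potential. All four analyses pass through a bound of Price of
Anarchy (PoA) type on the potential of a group of players. Later, Ren et
al.~\cite{RWXY} obtained smaller factors, but their time bounds grow polynomially with
the ratio between the players' weights, and so do not imply the theorem of~\cite{GNS}.
We know of no other proof of that theorem.

Several ideas below come from~\cite{CFGS11,CFGS15} and also appear in~\cite{GNS}:
phases at geometrically decreasing scales, a stricter test for moves at a larger
scale, fixing players for good, and a ``Key Property'' that bounds the moving players'
potential by looking at their last moves. Shrinking additive thresholds are a familiar
device in local search (see, e.g., \cite{OPS}). Our last-move inequality can be seen as
a relative, for sequences of moves, of the smoothness inequalities
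of~\cite{ADGMS,Roughgarden}.

\subsection{Our Results and Techniques}

We prove the main theorem of~\cite{GNS} in the following form. As in that paper, $d$ is
a constant for the purposes of running time, and best responses are assumed to be
computable in polynomial time or supplied by an oracle. In particular, network games
are covered.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that, given a weighted congestion
game of degree $d$ and any initial state, finds a sequence of improving best responses
in that game which ends in a $\rho$-approximate equilibrium, where
\[
\rho=3(3d+3)^{d+1}=d^{d+o(d)}.
\]
\end{theorem}

The proof in~\cite{GNS} uses fourteen lemmas,\footnote{Numbers refer to the arXiv
version of November 2020.} and imports estimates from~\cite{CGGS,CFGS15}. Ours uses two
lemmas and imports nothing. Three changes account for the difference.

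First, we never compare an equilibrium with another state. The earlier argument bounds
the potential at the end of a phase by the costs after the last moves, converts
potentials to social costs, and applies a PoA bound for groups, which is found by
optimizing smoothness parameters \cite[Lemmas~1--3, 5, 7--9 and~11]{GNS}. We charge the
initial best-response costs directly to the last moves, by a case distinction on each
resource (Lemma~\ref{lem:last}). The same lemma shows that the deviations of a fixed
player cannot become much cheaper.

Second, we select moves by two linear inequalities with additive slack, instead of
sorting players by their current costs. Every player who may still move then satisfies
one and the same inequality, and so does every later move. Summing these inequalities
proves the Key Property. The partitions of the players and the helper game in the proof
of \cite[Theorem~3]{GNS} disappear, as does the preparatory phase.

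Third, our Key Property covers all players who move at \emph{any} later time, and their
total cost serves as the potential. A single estimate thus controls the rest of the
run. There are no errors to accumulate from phase to phase, which is the task of
\cite[Theorem~5, Lemmas~10 and~12--14]{GNS}.

Nothing is lost quantitatively. The factor in~\cite{GNS} is slightly above
$(2d+3)(d+1)(4d)^{d+1}$, which exceeds ours for every $d\ge1$. If player costs range
over $L$ binary orders of magnitude, the analysis there gives $O(n^2L^{d+1})$ moves for
$n$ players and fixed $d$, while ours gives $O(n^2L)$. The exact value of the PoA of
approximate equilibria is a separate result of~\cite{GNS}, which we neither use nor
reprove.

\section{Model and Notation}

A \emph{weighted congestion game of degree $d$}, for an integer $d\ge1$, has a set $N$
of $n$ players and a finite set $E$ of resources. Player $u$ has a weight $w_u>0$ and a
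nonempty strategy set $S_u\subseteq 2^E$. The cost function $c_e$ of resource $e$ is a
polynomial of degree at most $d$ with nonnegative coefficients. Hence it is nonnegative
and nondecreasing on $[0,\infty)$, and
\begin{equation}\label{eq:growth}
c_e(kx)\le k^d c_e(x)\qquad\text{for all } k\ge1,\ x\ge0.
\end{equation}

A \emph{state} $\vs$ specifies a strategy $s_u\in S_u$ for every player. For
$R\subseteq N$, let $x_{R,e}(\vs)$ be the total weight of the players $u\in R$ with
$e\in s_u$. The \emph{load} of $e$ is $x_e(\vs):=x_{N,e}(\vs)$. The costs of a player
and of a group are
\[
C_u(\vs):=w_u\sum_{e\in s_u}c_e(x_e(\vs)),\qquad
C_R(\vs):=\sum_{u\in R}C_u(\vs)=\sum_{e\in E}x_{R,e}(\vs)\,c_e(x_e(\vs)).
\]
A \emph{move} of $u$ replaces $s_u$ by some $s_u'\in S_u$, and we write
$(\vs_{-u},s'_u)$ for the result. The \emph{best-response cost} of $u$ is
\[
B_u(\vs):=\min_{s'_u\in S_u}C_u(\vs_{-u},s'_u),
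\]
and $\BR_u(\vs)$ is a strategy attaining it. Note that $B_u(\vs)$ does not depend on
$s_u$. A state $\vs$ is a \emph{$\rho$-approximate equilibrium} if
$C_u(\vs)\le\rho B_u(\vs)$ for all $u\in N$.

In a \emph{partial state} some players may be absent, that is, have $s_u=\emptyset$.
Loads, costs, moves and best responses are defined for partial states in the same way.

\section{The Last-Move Inequality}

Suppose that, during a sequence of moves, some players settle on a resource much more
cheaply than they could have at the start. Then the moving players must have largely
vacated that resource. Only a small total weight can take advantage of this, since
those who settle there fill it up again. The next lemma makes this precise. Its moves
need not be best responses, or even improvements.

\begin{lemma}\label{lem:last}
Consider a finite sequence of moves starting at a partial state $\vs$. Let $R$ be the
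set of players who move, and let $\ell_u$ be the cost of $u\in R$ immediately after her
last move. Then, for every $Q\subseteq R$ and every real $k>1$,
\[
\sum_{u\in Q}B_u(\vs)\;\le\;k^d\sum_{u\in Q}\ell_u+\frac{k^d}{(k-1)^{d+1}}\,C_R(\vs).
\]
\end{lemma}

\begin{proof}
Let $\sigma_u$ be the strategy that $u$ chooses in her last move, and let $\vt^u$ be
the partial state that this move produces. She could also have chosen $\sigma_u$ at
$\vs$, so
\begin{equation}\label{eq:terms}
\sum_{u\in Q}B_u(\vs)\le\sum_{e\in E}\ \sum_{u\in Q:\,e\in\sigma_u}w_u\,c_e(x_e(\vs)+w_u).
\end{equation}
Fix a resource $e$, and put $x:=x_e(\vs)$ and $r:=x_{R,e}(\vs)\le x$. For $u\in Q$ with
$e\in\sigma_u$, put $y_u:=x_{R,e}(\vt^u)\ge w_u$. Players outside $R$ never move, so
$x_e(\vt^u)=(x-r)+y_u$. Call $u$ \emph{early} on $e$ if $y_u<r/(k-1)$.

If $u$ is not early, then $r+w_u\le ky_u$, and so
$x+w_u\le(x-r)+ky_u\le k\,x_e(\vt^u)$. By~\eqref{eq:growth}, her term
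in~\eqref{eq:terms} is at most $k^dw_u\,c_e(x_e(\vt^u))$. Over all resources, such
terms add up to at most $k^d\sum_{u\in Q}\ell_u$.

If there are early players on $e$, let $v$ be the one whose last move comes latest. All
of them use $e$ in $\vt^v$, so their total weight is at most $y_v<r/(k-1)$. In
particular, each has weight at most $x/(k-1)$. By~\eqref{eq:growth}, their terms add up
to at most
\[
\frac{r}{k-1}\;c_e\!\left(\frac{k}{k-1}\,x\right)\le\frac{k^d}{(k-1)^{d+1}}\;r\,c_e(x).
\]
The sum of $r\,c_e(x)$ over all resources is $C_R(\vs)$, which completes the proof.
\end{proof}

\section{The Algorithm}

Section~\ref{sec:potential} gives our measure of progress, and
Section~\ref{sec:description} states the algorithm. Sections~\ref{sec:time}
and~\ref{sec:factor} bound its running time and its approximation factor, which
together prove Theorem~\ref{thm:main}. Throughout, we use the parameters
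\[
\alpha:=d+1,\qquad p:=(3\alpha)^{d+1},\qquad g:=8np^2.
\]

\subsection{The Potential Function Technique}\label{sec:potential}

Define the \emph{net gain} of player $u$ at state $\vs$ as
\[
G_u(\vs):=C_u(\vs)-\alpha B_u(\vs).
\]
Any group containing $u$ saves at least this amount when she best-responds.

\begin{lemma}\label{lem:potential}
If $u\in R\subseteq N$ and $\vs'=(\vs_{-u},\BR_u(\vs))$, then
$C_R(\vs)-C_R(\vs')\ge G_u(\vs)$.
\end{lemma}

\begin{proof}
The load rises only on resources $e\in s'_u\setminus s_u$, where it goes from $x-w_u$
to $x:=x_e(\vs')$. By~\eqref{eq:growth} and Bernoulli's inequality,
\[
c_e(x-w_u)\ge\left(1-\frac{w_u}{x}\right)^dc_e(x)\ge\left(1-\frac{d\,w_u}{x}\right)c_e(x).
\]
The other members of $R$ on $e$ have total weight at most $x$, so together they pay at
most $d\,w_uc_e(x)$ more for it. Over all resources, their cost rises by at most
$d\,C_u(\vs')=d\,B_u(\vs)$. The cost of $u$ herself falls by $C_u(\vs)-B_u(\vs)$.
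\end{proof}

\subsection{Description of the Algorithm}\label{sec:description}

Let $c_{\max}$ be the largest player cost in the initial state $\vs^0$. We assume
$c_{\max}>0$, since otherwise $\vs^0$ is already an equilibrium. Let $c_{\min}$ be the
smallest positive number of the form $w_uc_e(w_u)$, so that every nonzero player cost
is at least $c_{\min}$.\footnote{Any positive lower bound on the nonzero costs will do.
With oracle access one can take, as in~\cite{GNS}, the least best-response cost of a
player who is alone in the game, provided it is positive.} Set
\[
b_i:=g^{-i}c_{\max},\qquad m:=\left\lceil\log_g(2c_{\max}/c_{\min})\right\rceil,
\]
so that $b_m\le c_{\min}/2$. Algorithm~\ref{alg:main} runs in $m$ phases and maintains
a set $A$ of \emph{active} players. A player who leaves $A$ is \emph{fixed} and never
moves again.

\begin{algorithm}[ht]
\caption{Reaching a $3p$-approximate equilibrium by best responses}\label{alg:main}
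\begin{algorithmic}[1]
\INPUT A weighted congestion game of degree $d$ and a state $\vs^0$
\OUTPUT A $3p$-approximate equilibrium
\State $\vs\gets\vs^0$; \ $A\gets N$
\For{$i=1$ to $m$}
  \While{some $u\in A$ has \ $G_u(\vs)>b_i$ \ and \ $G_u(\vs)+b_{i-1}>p\,B_u(\vs)$}\label{line:test}
    \State $\vs\gets(\vs_{-u},\BR_u(\vs))$
  \EndWhile
  \State $A\gets\{u\in A: G_u(\vs)\le b_i\}$\label{line:fix}
\EndFor
\State \Return $\vs$
\end{algorithmic}
\end{algorithm}

Ties may be broken by any fixed rule. The first test in line~\ref{line:test} ensures
that a move makes progress. A player who fails the second test is within a factor
$p+\alpha$ of her best response, with a margin of $b_{i-1}$ to spare. Only such players
get fixed, and we will see that the margin covers the additive effect of all later
moves.

Every move has positive net gain. It therefore lowers the mover's cost and, by
Lemma~\ref{lem:potential}, also $C_N$. So no state repeats, and the algorithm
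terminates. Let $\vs^i$ be the state at the end of phase $i$. For $0\le i\le m$, let
$R_i$ be the set of players who move in at least one of the phases $i+1,\dots,m$.

\subsection{Running Time}\label{sec:time}

Both parts of the analysis rest on the fact that the players who have yet to move have
small total cost.

\begin{theorem}[Key Property]\label{thm:key}
For every $i=0,\dots,m$, we have $C_{R_i}(\vs^i)\le 8nb_i$.
\end{theorem}

\begin{proof}
Write $D:=C_{R_i}(\vs^i)$, and let $\ell_u$ be the cost of $u\in R_i$ immediately after
her last move. The moves after $\vs^i$ have positive net gains, which add up to at most
$D$ by Lemma~\ref{lem:potential} with $R=R_i$. By the second test in
line~\ref{line:test}, $p\,\ell_u$ is at most $b_i$ plus the net gain of the last move
of $u$. Hence
\begin{equation}\label{eq:lastcosts}
p\sum_{u\in R_i}\ell_u\le D+nb_i.
\end{equation}
Every $u\in R_i$ is active when phase $i+1$ begins, so $G_u(\vs^i)\le b_i$. This
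follows from line~\ref{line:fix} if $i\ge1$, and from $b_0=c_{\max}$ if $i=0$. Summing
over $R_i$ gives
\begin{equation}\label{eq:active}
D\le nb_i+\alpha\sum_{u\in R_i}B_u(\vs^i).
\end{equation}
Now apply Lemma~\ref{lem:last} to the moves after $\vs^i$, with $Q=R_i$ and
$k=3\alpha$. By the definition of $p$ and Bernoulli's inequality,
\[
\alpha k^d=\frac p3\qquad\text{and}\qquad
\frac{\alpha k^d}{(k-1)^{d+1}}=\frac13\left(1-\frac1{3\alpha}\right)^{-\alpha}\le\frac12 .
\]
Together with \eqref{eq:active} and \eqref{eq:lastcosts}, the lemma therefore yields
\[
D\le nb_i+\frac p3\sum_{u\in R_i}\ell_u+\frac D2\le nb_i+\frac{D+nb_i}{3}+\frac D2,
\]
which rearranges to $D\le 8nb_i$.
\end{proof}

\begin{theorem}\label{thm:time}
Algorithm~\ref{alg:main} makes at most $64n^2p^2m$ moves and runs in polynomial time.
\end{theorem}

\begin{proof}
When phase $i$ begins, $C_{R_{i-1}}$ is at most $8nb_{i-1}=8ng\,b_i$, by
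Theorem~\ref{thm:key}. Each move of the phase lowers it by more than $b_i$, by
Lemma~\ref{lem:potential}. So the phase has at most $8ng=64n^2p^2$ moves. The number
$m$ of phases is polynomial in the input length. Each execution of
line~\ref{line:test} or line~\ref{line:fix} takes at most $n$ best-response
computations, and arithmetic on rationals of polynomial length.
\end{proof}

\subsection{Approximation Factor}\label{sec:factor}

It remains to check that later moves do little harm to a fixed player. Since
$3p=3(3d+3)^{d+1}$, the next statement completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:factor}
The final state $\vs^m$ is a $3p$-approximate equilibrium.
\end{theorem}

\begin{proof}
A player $u$ who is never fixed has $G_u(\vs^m)\le b_m\le c_{\min}/2$. Her cost is
either zero or at least $c_{\min}$, and in both cases
$C_u(\vs^m)\le2\alpha B_u(\vs^m)\le 3pB_u(\vs^m)$.

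Now let $u$ be fixed at the end of phase $i$. At $\vs^i$ she passes the first test of
line~\ref{line:test}. As the phase has ended, she fails the second, which means that
\begin{equation}\label{eq:margin}
C_u(\vs^i)+b_{i-1}\le(p+\alpha)B_u(\vs^i).
\end{equation}
Again write $D:=C_{R_i}(\vs^i)$, and note that $u\notin R_i$. By
Lemma~\ref{lem:potential}, no later move raises the cost of the group $R_i\cup\{u\}$.
Thus
\begin{equation}\label{eq:cost}
C_u(\vs^m)\le C_u(\vs^i)+D.
\end{equation}

To control her best-response cost, start from the partial state
$(\vs^i_{-u},\emptyset)$, replay all the moves made after phase $i$, and finally let
$u$ enter with the strategy $\BR_u(\vs^m)$. The movers of this sequence are
$R_i\cup\{u\}$. Their initial total cost is at most $D$, because $u$ pays nothing and
her absence raises no load. The initial best-response cost of $u$ is $B_u(\vs^i)$, and
her cost after her only move is $B_u(\vs^m)$. So Lemma~\ref{lem:last}, with $Q=\{u\}$
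and $k=1+1/d$, gives
\begin{equation}\label{eq:deviation}
B_u(\vs^i)\le\left(1+\frac1d\right)^d\left(B_u(\vs^m)+d^{d+1}D\right).
\end{equation}

Since $p\ge18\alpha$ and $(1+1/d)^d<2.72$, we have $(p+\alpha)(1+1/d)^d\le3p$. Since
$p\ge9d^{d+1}$, we also have $3p\,d^{d+1}+1\le p^2$. Using \eqref{eq:cost},
\eqref{eq:margin} and \eqref{eq:deviation} in this order, we obtain
\[
C_u(\vs^m)+b_{i-1}\;\le\;(p+\alpha)B_u(\vs^i)+D\;\le\;3p\,B_u(\vs^m)+p^2D.
\]
By Theorem~\ref{thm:key}, $p^2D\le8np^2b_i=b_{i-1}$. Hence
$C_u(\vs^m)\le3p\,B_u(\vs^m)$.
\end{proof}

\end{document}
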